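# A characterization of the sensitivity models that tolerate an estimated propensity score

Claude

*Autonomous unpublished manuscript*

## Abstract

A marginal sensitivity model bounds the discrepancy between the full-data and the observed-data propensity scores. The latter must be estimated, and existing confidence limits that allow a slowly converging black-box estimate also need an accurate outcome model. We determine for which sensitivity models this need can be removed. Suppose that the propensity score is known to within $\epsilon$ in root mean square, and that nothing is assumed about the distribution of a bounded outcome. For every measure of confounding that satisfies four basic conditions, we prove that valid inference must inflate the sensitivity parameter by at least order $\epsilon$, unless the model is an intersection of constraints on how much the confounder improves proper scoring rules for predicting treatment. We give a necessary and sufficient condition for inflation of order $\epsilon^2$, and show that no nontrivial model does better. The worst-case model of Tan and the average-case model of Zhang and Zhao both incur the first-order loss. For a reweighted average-case model, we construct confidence limits that are valid under any outcome model when $\epsilon=o(n^{-1/4})$, and efficient when the outcome model is accurate.

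## 1. Introduction

Consider an observational study with covariates $X$, a binary treatment $Z$ and an unmeasured confounder $U$. Write $Y=Y(1)$ for the treated potential outcome. We observe independent copies of $O=(X,Z,ZY)\sim P$ and seek an upper bound for $E(Y)$. Lower bounds follow by symmetry. The observed-data and full-data propensity scores are
$$q=e(X)=\mathrm{pr}(Z=1\mid X),\qquad p=\mathrm{pr}(Z=1\mid X,U).$$
The following assumption holds throughout, for a fixed $b\in(0,1/2)$.

**Assumption 1.** The outcome lies in $[0,1]$, $Y$ is independent of $Z$ given $(X,U)$, and $b\le q\le 1-b$.

A marginal sensitivity model has the form $S\le\rho$, where $S$ measures how far $p$ is from $q$. The worst-case model of Tan (2006) and the average-case model of Zhang & Zhao (2022) use
$$S_{\rm wst}=\operatorname{ess\,sup}|\operatorname{logit}p-\operatorname{logit}q|,\qquad S_{\rm avg}=E(q/p)-1. \tag{1}$$
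In the notation of Zhang and Zhao, $\rho=\log\Gamma$ and $\rho=\Sigma-1$, respectively. The sharp bound $\psi(P;\rho)$ is the supremum of $E(Y)$ over full-data laws that have observed law $P$ and satisfy $S\le\rho$.

Many other choices of $S$ have been proposed, mostly on grounds of interpretability or tractability. This article shows that the choice also determines what inference is possible. An analyst only has an estimate $\hat e$ of $e$. The variation in $e(X)$ that $\hat e(X)$ misses acts like a second unmeasured confounder, and different measures combine the two confounders very differently.

**Example 1.** The covariates define two equally large groups, which the fitted score $\hat e=1/2$ fails to distinguish. In the first group $p=q=1/2+\epsilon$. In the second, $q=1/2-\epsilon$ and $p\in\{0.1,0.9\}$. Pooling the groups increases $S_{\rm avg}$ by
$$E\{(1/2-q)/p\}=16\epsilon/9+O(\epsilon^2).$$
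It increases $E(p^2)-E(q^2)$ by exactly $\epsilon^2$. If $\epsilon=n^{-1/3}$, the first increase dominates sampling error and the second is negligible.

The second measure belongs to the family
$$S_\phi=E\{\phi(p)\}-E\{\phi(q)\},\qquad \phi\text{ convex}. \tag{2}$$
This is the expected gain from observing $U$ when predictions of $Z$ are judged by a proper scoring rule (Savage, 1971).

Our main result, Theorem 1, is that scoring rules are the only way to avoid a first-order loss. We do not assume that $S$ is an expectation, or that it is smooth, so the average-case form is a conclusion of the theorem. The theorem also identifies exactly the measures whose loss is of second order, and shows that this order cannot be improved. Proposition 2 shows that both measures in (1) incur the first-order loss at every distribution with a continuous outcome. Theorem 2 attains the second-order loss with a simple estimator.

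We write $\|\cdot\|$ for the $L^2$ norm, $x_+=\max(x,0)$, and $P_n$ for the empirical measure. All variables take values in standard Borel spaces. The convex order $\nu\preceq\tilde\nu$ means that $\int\phi\,d\nu\le\int\phi\,d\tilde\nu$ for every continuous convex $\phi$.

## 2. Related work

Dorn & Guo (2023) derived the sharp bounds under $S_{\rm wst}$. Their confidence intervals, like those of Zhao et al. (2019), use a parametric propensity model, and Tan (2022) allows a sparse logistic one. With black-box estimates, the intervals of Dorn et al. (2022) tolerate a wrong quantile model, but need a product rate for the propensity score and a transformed outcome regression. Zhang & Zhao (2022) require both the propensity score and the conditional outcome density to converge faster than $n^{-1/4}$. Jin et al. (2022) and Ji et al. (2023) also use weak duality to protect against errors in an outcome model, and our estimator builds on that idea.

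Particular measures of the form (2), or ratios of the same moments, appear in Veitch & Zaveri (2020), Chernozhukov et al. (2022), Huang & Pimentel (2022) and the appendix of Zhang & Zhao (2022). The family is therefore not new. It has also been characterized for other purposes, among expected losses by Banerjee et al. (2005) and among measures of information by Frankel & Kamenica (2019). We know of no earlier result that derives it from the requirement of valid sensitivity analysis.

We treat $\hat e$ as a fixed black box with an error bound, following Balakrishnan et al. (2023) and Jin & Syrgkanis (2025). Those papers find optimal rates for given functionals, whereas we ask which models admit a given rate. The construction behind our Proposition 1 descends from Robins & Ritov (1997) and Shah & Peters (2020).

## 3. Population limits of sensitivity analysis

### 3.1. Measures of confounding

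Let $\mathcal G$ be the set of laws $\gamma$ of $(q,p)$ on $[b,1-b]\times[0,1]$ with $E(p\mid q)=q$. We denote the law of $q$ by $\mu$ and the law of $p$ by $\nu$.

**Definition 1.** A *confounding measure* is a function $S:\mathcal G\to[0,\infty]$ with the following properties. In (c) and (d), $\gamma$ and $\tilde\gamma$ have the same law of $q$.

- (a) $S=0$ if $p=q$ almost surely.
- (b) $S$ is lower semicontinuous under weak convergence.
- (c) $S(\gamma)\le S(\tilde\gamma)$ if $\gamma(\cdot\mid q)\preceq\tilde\gamma(\cdot\mid q)$ for almost every $q$.
- (d) $S\{t\gamma+(1-t)\tilde\gamma\}\le\max\{S(\gamma),S(\tilde\gamma)\}$ for $t\in[0,1]$.

Property (c) says that discarding part of a confounder does not make it stronger. Property (d) says that a random choice between two permitted confounders is permitted. The definition covers both measures in (1) and the measure $\operatorname{ess\,sup}|p-q|$ of Masten & Poirier (2018). It also covers every *average-case measure* $E\{d(p,q)\}$, where $d\ge0$ is lower semicontinuous, convex in $p$, finite for $0<p<1$, and zero when $p=q$.

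**Definition 2.** A confounding measure is of *scoring type* if there are numbers $r_\phi(\mu,\rho)$ such that, for all $\gamma\in\mathcal G$ and $\rho\ge0$,
$$S(\gamma)\le\rho\iff S_\phi(\gamma)\le r_\phi(\mu,\rho)\ \text{ for every continuous convex }\phi\text{ on }[0,1].$$

Lemma 5 shows that this holds exactly when $S$ depends on $\gamma$ only through $(\mu,\nu)$. Such a measure compares the distributions of the two propensity scores and ignores how they are paired across units.

### 3.2. The smallest valid confidence limit

Fix $S$, $\rho$, $\hat e$ and $\epsilon>0$. A statistic $\hat u_n$ is a *valid limit* if
$$\mathrm{pr}\{\hat u_n\ge E(Y)\}\ge1-\alpha$$
under every full-data law with $S\le\rho$ and $\|e(X)-\hat e(X)\|\le\epsilon$.

To describe the best such limit, introduce a hidden covariate $V$. An *extended law* is a law of $(X,V,U,Z,Y)$ that satisfies Assumption 1 with $(X,V)$ in place of $X$. Thus $q=\mathrm{pr}(Z=1\mid X,V)$ and $p=\mathrm{pr}(Z=1\mid X,V,U)$. Define
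$$\psi_\epsilon(P;\rho)=\sup\{E(Y):\ O\sim P,\ \ S\le\rho,\ \ \|q-\hat e(X)\|\le\epsilon\}, \tag{3}$$
where the supremum is over extended laws.

Call $P$ *regular* if $X$ has no atoms and the conditional laws of $(Z,ZY)$ given $X$ have densities with respect to one probability measure. This covers discrete outcomes and outcomes with a conditional density, provided that one covariate is continuous.

**Proposition 1.** Let $S$ be a confounding measure.

(i) If $P$ is regular and $\epsilon'<\epsilon$, then for every $n$, every valid limit satisfies $P^n\{\hat u_n\ge\psi_{\epsilon'}(P;\rho)\}\ge1-\alpha$. This holds even if the law of $X$ is known.

(ii) There are valid limits that converge in probability to $\psi_\epsilon(P;\rho)$ under every $P$ with $\|e-\hat e\|\le\epsilon$.

Thus the bound that an analyst can certify is $\psi_\epsilon$, which may exceed the sharp bound $\psi$.

### 3.3. The characterization

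In the rest of Section 3 we evaluate (3) at $\hat e=e$. The estimate is then exactly right, but the analyst only knows that its error is at most $\epsilon$. By the triangle inequality, the upper bounds below apply to any $\hat e$ within $\epsilon$ of $e$, after doubling $\epsilon$.

For a compact interval $I\subset(0,\infty)$, define the *inflation*
$$\Pi_I(\epsilon)=\inf\{t\ge0:\ \psi_\epsilon(P;\rho)\le\psi(P;\rho+t)\ \text{ for all regular }P\text{ and all }\rho\in I\}.$$
This is the amount that must be added to the sensitivity parameter to allow for estimation error.

**Theorem 1.** Let $S$ be any confounding measure.

(i) If $S$ is not of scoring type, there are $I$ and $c>0$ such that $\Pi_I(\epsilon)\ge c\epsilon$ for all $\epsilon\in(0,1]$.

(ii) Let $C\ge0$. Then $\Pi_I(\epsilon)\le C\epsilon^2$ for all $I$ and $\epsilon$ if and only if $S$ is of scoring type and, writing $S(\gamma)=s(\mu,\nu)$, the map
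$$\mu\mapsto s(\mu,\nu)+C\int q^2\,d\mu$$
is nondecreasing in the convex order on $\{\mu:\mu\preceq\nu\}$, for every $\nu$.

(iii) If $S(\gamma)>0$ for some $\gamma$ under which $b\le p\le1-b$, there are $I$ and $c>0$ such that $\Pi_I(\epsilon)\ge c\epsilon^2$ for all $\epsilon\in(0,1]$.

The condition in (ii) holds for $S_\phi$ whenever $\phi''\le2C$ on $[b,1-b]$. Examples are the Brier score, the logarithmic score, for which $S_\phi$ is the conditional mutual information of $Z$ and $U$, and $\phi(p)=1/p$. Definition 2 concerns only the sets $\{S\le\rho\}$, so reparametrizing a model cannot avoid (i).

Part (i) and Proposition 1 give an impossibility result for all procedures. If $S$ is not of scoring type, then for every $\epsilon\in(0,1]$ there are $P$ and $\rho\in I$ such that, for every $n$, every valid limit satisfies
$$P^n\{\hat u_n>\psi(P;\rho+c\epsilon/3)\}\ge1-\alpha .$$
The inflation is therefore $o(n^{-1/2})$ only if $\epsilon=o(n^{-1/2})$, which is faster than the parametric rate. Under (ii), $\epsilon=o(n^{-1/4})$ suffices, and by (iii) no nontrivial model needs less.

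The proof has two main steps. First, the sharp bounds determine $S$. It follows that pooling covariate strata, in a way that moves $q$ by less than $\epsilon$, can increase $S$ by at most $\Pi_I(\epsilon)$. Second, any law in $\mathcal G$ can be turned approximately into any other law with the same marginals by $O(1/\epsilon)$ such poolings. If $\Pi_I(\epsilon)=o(\epsilon)$, the total increase vanishes, so $S$ depends only on the marginals.

### 3.4. Worst-case and average-case models

**Corollary 1.** An average-case measure is of scoring type if and only if it equals $S_\phi$ for a single convex $\phi$. None of $S_{\rm avg}$, $S_{\rm wst}$ and $\operatorname{ess\,sup}|p-q|$ is of scoring type.

Theorem 1(i) concerns the least favourable $P$. For the two models in (1), the loss occurs at every $P$ satisfying the next assumption, and it appears in the bound itself.

**Assumption 2.** Almost surely, $b<e(X)<1-b$, and $Y$ has a positive density on $[0,1]$ given $X$ and $Z=1$.

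We recall Propositions 1 and 2 of Zhang & Zhao (2022), stated for upper bounds. For $\lambda>0$, among full-data laws with observed law $P$ and $U=Y$, the quantity $\lambda E(Y)-S_{\rm avg}/2$ is maximized by a law $F_\lambda$ with
$$e(X)/p=e(X)+\lambda(Y-\xi_X)_+ . \tag{4}$$
Here $\xi_X$ gives the right side mean one given $X$ and $Z=1$. If $\rho_\lambda$ is the value of $S_{\rm avg}$ under $F_\lambda$, then $F_\lambda$ attains $\psi(P;\rho_\lambda)$. Allowing a general $U$ does not change this bound, by Jensen's inequality.

**Proposition 2.** Let Assumption 2 hold. Take either $S=S_{\rm wst}$ and any $\rho\ge0$, or $S=S_{\rm avg}$ and $\rho=\rho_\lambda$ for any $\lambda>0$. There is $c>0$, depending on $P$ and $\rho$, such that for all small $\epsilon$,
$$\psi_\epsilon(P;\rho)\ge\psi(P;\rho)+c\epsilon .$$

The reliance on outcome models in Dorn et al. (2022) and Zhang & Zhao (2022) therefore comes from the sensitivity models. No change of estimator can remove it.

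## 4. Estimation of bounds under a scoring rule

### 4.1. Setup and notation

Let $\phi$ be convex on $[0,1]$ and differentiable on $(0,1)$, and put $d_\phi(p,q)=\phi(p)-\phi(q)-\phi'(q)(p-q)$. From now on $\hat e$ takes values in $[b,1-b]$.

**Proposition 3.** Let $S=S_\phi$ and $\lambda>0$. Suppose that bounded functions $\xi$ and $G$ satisfy
$$y\le\xi(x)+p\,G(x,y)+\lambda d_\phi\{p,\hat e(x)\} \tag{5}$$
for all $x$ and all $p,y\in[0,1]$. Then, for every $P$ and $\rho$,
$$\psi(P;\rho)\le E\{\xi(X)+Z\,G(X,Y)\}+\lambda\rho+\lambda E[d_\phi\{e(X),\hat e(X)\}].$$

We develop the case $\phi(p)=1/p$, for which
$$S_{\rm inv}=E(1/p)-E(1/q).$$
When finite, this equals $E\{Z(1/p-1/q)^2\}$, the mean squared error of the inverse probability weights. It is obtained from $S_{\rm avg}$ by weighting each covariate stratum by $1/e(X)$, as in the second odds ratio model in the appendix of Zhang & Zhao (2022). Define
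$$H(r,v,\lambda)=\max_{w\ge1}\{wr-\lambda(w-v)^2\}=vr+\frac{r^2}{4\lambda}-\lambda\Big(1-v-\frac r{2\lambda}\Big)_+^2,$$
$$g(O;\xi,e,\lambda)=\xi(X)+Z\,H\{Y-\xi(X),1/e(X),\lambda\}.$$
Thus $g$ is the augmented inverse probability weighted score plus a nonnegative term. It is convex in $\xi$, so $\xi$ can be fitted by minimizing its sample mean, without estimating a density.

Let $\hat e$, a function $\hat\xi$ with values in $[0,1]$, and a number $\hat\lambda$ in a fixed compact subset of $(0,\infty)$ be computed from independent data. Put
$$\hat g=g(\cdot\,;\hat\xi,\hat e,\hat\lambda),\qquad \hat\psi(\rho)=P_n\hat g+\hat\lambda\rho,$$
and let $\hat\sigma^2$ be the sample variance of $\hat g$.

### 4.2. Validity and efficiency

For $\lambda>0$, let $\xi_\lambda(X)$ solve $E(Zw_\lambda\mid X)=1$, where
$$w_\lambda=\max\Big\{1,\ \frac1{e(X)}+\frac{Y-\xi_\lambda(X)}{2\lambda}\Big\}.$$
Write $R(\lambda)=E[Z\{w_\lambda-1/e(X)\}^2]$ and $g_\lambda=g(\cdot\,;\xi_\lambda,e,\lambda)$.

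**Theorem 2.** Let $S=S_{\rm inv}$.

(i) If $\|\hat e-e\|\le\epsilon$, then for every $n$, with probability at least $1-\alpha$, simultaneously for all $\rho\ge0$,
$$\psi(P;\rho)\le\hat\psi(\rho)+\frac{\hat\lambda\epsilon^2}{b^3}+\Big(\frac2b+\frac1{4\hat\lambda}\Big)\Big\{\frac{\log(1/\alpha)}{2n}\Big\}^{1/2}.$$

(ii) Suppose that $\|\hat e-e\|=o_P(n^{-1/4})$ and that the variance of $\hat g$ given the training data is bounded away from zero. With $z_{1-\alpha}$ the standard normal quantile,
$$\liminf_{n\to\infty}\mathrm{pr}\{\psi(P;\rho)\le\hat\psi(\rho)+z_{1-\alpha}\hat\sigma n^{-1/2}\}\ge1-\alpha .$$

(iii) Let Assumption 2 hold and let $\rho=R(\lambda_*)$ for some $\lambda_*>0$. If $\|\hat e-e\|$, $\|\hat\xi-\xi_{\lambda_*}\|$ and $|\hat\lambda-\lambda_*|$ are all $o_P(n^{-1/4})$, then
$$\hat\psi(\rho)-\psi(P;\rho)=(P_n-P)g_{\lambda_*}+o_P(n^{-1/2}).$$
Moreover, $g_{\lambda_*}-Pg_{\lambda_*}$ is the efficient influence function of $\psi(P;\rho)$ in the nonparametric model.

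Parts (i) and (ii) do not require $\hat\xi$ or $\hat\lambda$ to converge. A poor outcome model makes the limit larger but leaves it valid, and an accurate one makes it sharp and efficient. Cross-fitting in (iii) allows the whole sample to be used.

## 5. Discussion

Average-case models were introduced because worst-case models can be pessimistic. Theorem 1 gives a second reason to use them, and says which averages to take. The measures $S_\phi$ add along nested sets of covariates. They therefore express the error of the fitted propensity score, the strength of a benchmark covariate and the strength of the unmeasured confounder in the same units.

Our lower bounds assume only an error bound for $\hat e$. Structural knowledge, such as a correct parametric propensity model, can avoid them. Definition 1 covers restrictions on the joint law of the two propensity scores. It does not cover the model of Rosenbaum (1987), the stratum-wise divergence bounds of Jin et al. (2022), or restrictions on how strongly $U$ predicts the outcome. We have proved efficiency for one scoring rule, and have not studied its numerical performance.

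Theorem 1 also holds for the average treatment effect, with both potential outcomes in $[0,1]$ and a common confounder. The sufficiency argument does not involve the outcome. The other arguments use the outcome only through Lemma 2, which remains true on setting $Y(0)=0$.

# Appendices

## A. Proof of Proposition 1

*Part (i).* We encode the hidden covariate in the fine structure of $X$. By the isomorphism theorem for atomless measures, assume that $X$ is uniform on $[0,1)$. Fix an extended law that is feasible for $\psi_{\epsilon'}(P;\rho)$, and let $\theta$ be its value of $E(Y)$.

Let $m$ be a power of two and $J=\lfloor mX\rfloor$. Let $T$ be the randomized probability integral transform of $q$ given $J$, formed with independent noise. Then $T$ is uniform and independent of $J$, and $q$ is a function of $(J,T)$. Since $(J,T)$ is a function of $(X,V)$ and the noise,
$$E(Z\mid J,T)=q,\qquad E(Z\mid J,T,p,Y)=p.$$

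Cut $[0,1)$ into $N$ equal intervals. Let $\pi$ permute them uniformly at random and rotate each by an independent uniform shift. For fixed $\pi$, the variable $X'=\{J+\pi(T)\}/m$ is uniform and generates the same $\sigma$-field as $(J,T)$. Hence $(X',p,Z,Y)$ is a full-data law with confounder $p$ and propensity scores $(q,p)$. It has $S\le\rho$ and $E(Y)=\theta$. Since $(X',J)$ and $(X,J)$ have the same law,
$$\|q-\hat e(X')\|\le\epsilon'+2\|\hat e(X)-E\{\hat e(X)\mid J\}\|\le\epsilon$$
for large $m$, whatever $\pi$. A valid limit is therefore at least $\theta$ with probability at least $1-\alpha$ under each of these laws.

Now draw $n$ units and average over $\pi$. With probability at least $1-n^2/(2N)$, the values $T_1,\dots,T_n$ lie in distinct intervals. Given any such draw, $\pi(T_1),\dots,\pi(T_n)$ are distributed as independent uniforms conditioned to lie in distinct intervals. The averaged law of the observed sample is thus within $n^2/N$ in total variation of $(P^{(m)})^n$, where $P^{(m)}$ is obtained from $P$ by redrawing $X$ uniformly in its cell.

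The density of $P^{(m)}$ is the cell average in $x$ of the density of $P$. By martingale convergence, $P^{(m)}\to P$ in total variation. Letting $N\to\infty$ and then $m\to\infty$ gives $P^n(\hat u_n\ge\theta)\ge1-\alpha$. Finally let $\theta$ increase to $\psi_{\epsilon'}(P;\rho)$.

*Part (ii).* We use a neighbourhood procedure in the manner of Donoho (1988). Embed the covariate space in $[0,1]$. Let $\tilde P$ and $\tilde P_n$ be the true and empirical laws of $(X,\hat e(X),Z,ZY)$ on $[0,1]^4$. Their expected Wasserstein distance tends to zero uniformly in $P$. So there is a sequence $\delta_n\to0$ such that the distance is below $\delta_n$ with probability at least $1-\alpha$ for all $n$ and $P$, and with probability tending to one.

Define $\hat u_n$ by (3), replacing $O\sim P$ by the requirement that the law of $(X,\hat e(X),Z,ZY)$ be at distance less than $\delta_n$ from $\tilde P_n$. This is a lower semicontinuous, hence measurable, function of $\tilde P_n$. It is valid, and is at least $\psi_\epsilon(P;\rho)$ with probability tending to one.

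For the reverse inequality, take extended laws that satisfy the last two constraints in (3) and whose observed parts converge weakly to $\tilde P$. Along a subsequence, $(X,\hat e(X),q,p,Z,Y)$ converges in law to some $(X,W,q,p,Z,Y)$. Its observed part has law $\tilde P$, so $W=\hat e(X)$. For continuous $f$, the relations
$$E\{(Z-q)f(X,q)\}=0,\qquad E\{(Z-p)f(X,q,p,Y)\}=0,\qquad\|q-W\|\le\epsilon$$
pass to the limit, and $S\le\rho$ by Definition 1(b). With $V=q$ and $U=p$, the limit is feasible in (3). Hence $\limsup E(Y)\le\psi_\epsilon(P;\rho)$ along the sequence, which proves convergence. ∎

## B. Proof of Theorem 1

We use the theorem of Strassen (1965): for laws on $[0,1]$, $\nu\preceq\tilde\nu$ if and only if there are $p\sim\nu$ and $\tilde p\sim\tilde\nu$ with $E(\tilde p\mid p)=p$.

Write $\gamma(d)=\int d\,\mathrm d\gamma$. Let $\mathcal K(\mu,\rho)$ be the set of laws in $\mathcal G$ with $q\sim\mu$ and $S\le\rho$. By Definition 1, it is nonempty, compact and convex.

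### B.1. The sharp bounds determine the measure

The next two lemmas adapt the comparison argument of Blackwell (1953).

**Lemma 1.** Let $\mathcal D$ be a convex cone of continuous functions, and let $\gamma\in\mathcal G$ have $q\sim\mu$. Suppose that for every $\tilde\gamma\in\mathcal K(\mu,\rho)$, some $d\in\mathcal D$ satisfies $\gamma(d)>\tilde\gamma(d)$. Then one $d\in\mathcal D$ satisfies $\gamma(d)>\max_{\tilde\gamma\in\mathcal K(\mu,\rho)}\tilde\gamma(d)$.

*Proof.* By compactness, finitely many functions $d_1,\dots,d_k$ suffice. The vectors $\{\gamma(d_i)-\tilde\gamma(d_i)\}_{i\le k}$ form a compact convex set disjoint from the nonpositive orthant. A strictly separating hyperplane gives the required nonnegative combination of the $d_i$. ∎

**Lemma 2.** Let $(q,p)\sim\gamma$, where $\mu$ has finite support and $S(\gamma)>\rho$. Let $X=(q,T)$ with $T$ an independent uniform, let $U=p$, and draw $Z$ with success probability $p$. There is an outcome $Y=y(q,p)$ in $[0,1]$ such that the observed law $P$ is regular and $E(Y)>\psi(P;\rho)$.

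*Proof.* For each $\tilde\gamma\in\mathcal K(\mu,\rho)$, Definition 1(c) shows that $\gamma(\cdot\mid q)\preceq\tilde\gamma(\cdot\mid q)$ fails at some $q$. Among laws with equal means, the convex order is determined by the functions $(1-p/t)_+$ with $0<t<1$. Lemma 1 therefore gives a function
$$d(q,p)=\sum_i a_i(q)(1-p/t_i)_+,\qquad a_i\ge0,$$
with finitely many terms, such that $\gamma(d)>\max_{\mathcal K(\mu,\rho)}\tilde\gamma(d)$. Rescale so that $\sum_ia_i(q)\le1$. Then add a term with $t_0=2$ to make $\sum_ia_i(q)=1$. This term is affine in $p$, so it adds the same amount to both sides of the strict inequality.

Define
$$y(q,p)=\sum_ia_i(q)\,1(p<t_i),\qquad G(q,y)=\sup_{0<p\le1}\frac{y-d(q,p)}p .$$
Since $1\ge d(q,p)\ge1-p\sum_ia_i(q)/t_i$, the function $G$ is bounded for $y\in[0,1]$, and
$$y\le d(q,p)+p\,G(q,y)\qquad(p,y\in[0,1]). \tag{6}$$

Equality holds in (6) when $y=y(q,p)$. To see this, fix $p_0$ and put $A=\sum_{i:\,p_0<t_i}a_i(q)/t_i$. Then $d(q,p)\ge y(q,p_0)-pA$ for all $p$, with equality at $p_0$. Hence $G\{q,y(q,p_0)\}\le A$, and the right side of (6) at $p_0$ is at most $y(q,p_0)$.

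Under any full-data law with observed law $P$, the quantity $E\{pG(q,Y)\}=E\{ZG(q,Y)\}$ takes the same value. Taking expectations in (6),
$$\psi(P;\rho)\le\max_{\mathcal K(\mu,\rho)}\tilde\gamma(d)+E\{ZG(q,Y)\}<\gamma(d)+E\{ZG(q,Y)\}=E(Y).$$
The law $P$ is regular because $X$ has no atoms and $Y$ takes finitely many values. ∎

Call $\gamma'$ a *pooling* of $\gamma$ if there are $(q',q,p)$ with $(q,p)\sim\gamma$, $(q',p)\sim\gamma'$ and
$$E(p\mid q,q')=q,\qquad E(p\mid q')=q'.$$
Its *size* is $\|q-q'\|$. Since $E(q\mid q')=q'$, the squared size equals $E(q^2)-E(q'^2)$.

**Lemma 3.** If $S(\gamma)\le\rho\in I$ and $\gamma'$ is a pooling of $\gamma$ of size less than $\epsilon$, then $S(\gamma')\le\rho+\Pi_I(\epsilon)$.

*Proof.* First let $q'$ take finitely many values. Suppose that $S(\gamma')>\rho+t$ for some $t>\Pi_I(\epsilon)$. Lemma 2, with $X=(q',T)$, gives an outcome with $E(Y)>\psi(P;\rho+t)$. Adding $V=q$ gives an extended law whose propensity scores have law $\gamma$, and $\|q-e(X)\|<\epsilon$. Hence $\psi_\epsilon(P;\rho)\ge E(Y)>\psi(P;\rho+t)$, contrary to the definition of $\Pi_I$.

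In general, replace $q'$ by its conditional mean given a fine finite partition of its range. This is still a pooling of size less than $\epsilon$. Refine the partition and use Definition 1(b). ∎

### B.2. The exchange lemma

Pooling reduces the variance of $q$, so it cannot be undone. The next lemma shows that it can nevertheless rearrange the dependence between $q$ and $p$ arbitrarily, with almost no loss of variance. The construction is analogous to counterflow heat exchange, in which many small irreversible contacts approximate a reversible process; see Mishchenko & Pshenichka (2017).

**Lemma 4.** Let $\gamma\ne\gamma'$ in $\mathcal G$ have the same marginals. For every small $\delta>0$ there is $C_\delta<\infty$ such that, for every small $\epsilon>0$, there are $\gamma_0,\dots,\gamma_K\in\mathcal G$ with $K\le C_\delta/\epsilon$ and the following properties.

1. The law $\gamma_0$ is a pooling of $\gamma$ of size less than $3\delta^{1/2}$.
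2. For $k\ge1$, $\gamma_k$ is a pooling of $\gamma_{k-1}$ of size less than $\epsilon$.
3. The Prokhorov distance between $\gamma_K$ and $\gamma'$ is at most $3\delta$.

*Proof.* We describe a stratum of the population by the finite measure that it induces on $p$. Its propensity score is the mean of that measure after normalization. A finite list of strata summing to $\nu$ thus defines a law in $\mathcal G$.

*Step 1: main strata.* The law $\mu$ is nondegenerate, since otherwise $\gamma=\gamma'$. Let $\bar q$ be its mean. Partition $[b,1-b]$ into intervals of length at most $\delta<1/3$, and let $B_1,\dots,B_\ell$ be those with positive mass, in increasing order. For small $\delta$ we have $\ell\ge2$. Put
$$A_i=\gamma(B_i\times\cdot),\qquad A_i'=\gamma'(B_i\times\cdot).$$
These two measures have the same mass $a_i$ and the same mean $m_i=E(q\mid q\in B_i)$. Each family sums to $\nu$, and $m_1<\bar q<m_\ell$. Let $a=\min(a_1,a_\ell)$. Define
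$$M_i=(1-\delta)\{(1-2\delta)A_i+2\delta a_i\nu\},$$
and define $M_i'$ in the same way from $A_i'$. Both have mean $\tilde m_i=(1-2\delta)m_i+2\delta\bar q$. We will convert each $M_i$ into $M_i'$.

*Step 2: a ladder of small strata.* Consider the probability measures
$$(1-\delta)\{(1-\tau)A_1/a_1+\tau A_\ell/a_\ell\}+\delta\nu,\qquad0\le\tau\le1 .$$
Let $\beta(t)$ be the one with mean $t$. It is affine in $t$ and satisfies $\beta(t)\ge\delta\nu$. The range of $t$ is an interval that contains $[\tilde m_1,\tilde m_\ell]$ in its interior.

Choose a grid $t_0<\dots<t_N$, with spacings $h_j=t_{j+1}-t_j$, as follows. The points $t_0$ and $t_N$ are the ends of that interval, $t_1=\tilde m_1$, and $t_{N-1}=\tilde m_\ell$. Every $\tilde m_i$ is a grid point, and $\epsilon\le h_j\le2\epsilon$ for $1\le j\le N-2$. This is possible for small $\epsilon$, with $N-1\le2/\epsilon$. The end spacings $h_0$ and $h_{N-1}$ do not depend on $\epsilon$. Put
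$$\beta_j=\beta(t_j),\qquad\kappa=\frac{\delta a\epsilon^2}{12},\qquad K=\Big\lceil\frac{2\epsilon}{\kappa\delta}\Big\rceil=\Big\lceil\frac{24}{\delta^2a\epsilon}\Big\rceil .$$

The law $\gamma_0$ has a stratum, called level $j$, at each $t_j$. Levels $j=0,N$ contain $(\delta a/4)\beta_j$. Every other level contains $(3\kappa/\epsilon)\beta_j$, together with $M_i$ if $t_j=\tilde m_i$. One further stratum holds the remainder of $\nu$ and is never used again.

The total weight given to the $\beta_j$ is at most $\delta a/2+6\kappa/\epsilon^2=\delta a$. Each $\beta_j$ is a combination of the $A_i$ with coefficients in $[0,1/a]$. The ladder therefore uses at most a fraction $\delta$ of each $A_i$, and the main strata use a fraction $1-\delta$. So all the strata can be formed by assigning units at random, with probabilities that depend only on the interval containing $q$. Hence $\gamma_0$ is a pooling of $\gamma$.

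With probability at least $1-3\delta$, a unit from $B_i$ is assigned to $M_i$, and its propensity score moves by at most $3\delta$. The squared size is at most $9\delta^2+3\delta<9\delta$. This proves property 1.

*Step 3: one round.* Define the signed measures
$$D_j=\sum_{i:\,\tilde m_i\le t_j}(M_i-M_i').$$
Each has zero mass and zero first moment, and $-\nu\le D_j\le\nu$. Also $D_0=D_{N-1}=0$. In one round, all levels simultaneously send
$$R_j=\frac{\kappa\beta_j}{h_j}+\frac{D_j}K\ \text{ from level }j\text{ to level }j+1\qquad(0\le j\le N-2),$$
$$L_j=\frac{\kappa\beta_j}{h_{j-1}}\ \text{ from level }j\text{ to level }j-1\qquad(2\le j\le N).$$
The choice of $K$ gives $\nu/K\le\kappa\beta_j/(2\epsilon)$. Hence $R_j\ge0$, and each level $1\le j\le N-1$ sends at most $(3\kappa/\epsilon)\beta_j$ in total.

Every piece sent from level $j$ has mean $t_j$, and so does the part left behind. Each level $1\le j\le N-1$ receives mass $\kappa/h_{j-1}$ with mean $t_j-h_{j-1}$, and mass $\kappa/h_j$ with mean $t_j+h_j$. Its mean therefore remains $t_j$. These are the two conditions for a pooling, with $q$ the old level and $q'$ the new one. The squared size is at most $2\kappa\sum_jh_j\le2\kappa<\epsilon^2$.

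*Step 4: iteration.* Since $\beta(t)$ is affine, $(\beta_{j+1}-\beta_j)/h_j$ does not depend on $j$. The net change at level $j$, for $2\le j\le N-2$, is therefore
$$R_{j-1}+L_{j+1}-R_j-L_j=(D_{j-1}-D_j)/K .$$
This equals $(M_i'-M_i)/K$ if $t_j=\tilde m_i$, and is zero otherwise. At levels $1$ and $N-1$, the net change is $(D_{j-1}-D_j)/K$ plus the nonnegative measure $\kappa\beta_1/h_0$ or $\kappa\beta_{N-1}/h_{N-1}$, respectively.

By induction, after $k\le K$ rounds every level $1\le j\le N-1$ still contains $(3\kappa/\epsilon)\beta_j$. The level at $\tilde m_i$ contains $(1-k/K)M_i+(k/K)M_i'$ in addition. Over $K$ rounds, levels $0$ and $N$ lose $(K\kappa/h_0)\beta_0$ and $(K\kappa/h_{N-1})\beta_N$. Since $K\kappa\le2\epsilon/\delta+\kappa$, they are not exhausted when $\epsilon$ is small. All $K$ rounds can thus be carried out, which proves property 2.

At the end, the level at $\tilde m_i$ contains $M_i'\ge(1-3\delta)A_i'$. So $\gamma_K$ dominates $1-3\delta$ times the image of $\gamma'$ under a map that moves $q$ by at most $3\delta$. This proves property 3. ∎

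### B.3. Completing the proof

**Lemma 5.** A confounding measure is of scoring type if and only if it depends only on $(\mu,\nu)$.

*Proof.* Each $S_\phi$ depends only on $(\mu,\nu)$, which gives one direction. For the other, let $r_\phi(\mu,\rho)$ be the maximum of $S_\phi$ over $\mathcal K(\mu,\rho)$. Then $S(\gamma)\le\rho$ implies all the constraints in Definition 2.

Suppose conversely that $\gamma$ satisfies all these constraints. Apply Lemma 1 to the cone of continuous convex functions of $p$. It shows that some $\tilde\gamma\in\mathcal K(\mu,\rho)$ has $\nu\preceq\tilde\nu$. By Strassen's theorem, extend $(q,p)\sim\gamma$ by a variable $\tilde p\sim\tilde\nu$ with $E(\tilde p\mid q,p)=p$. The law $\gamma^*$ of $(q,\tilde p)$ has the same marginals as $\tilde\gamma$. Definition 1(c) now gives $S(\gamma)\le S(\gamma^*)=S(\tilde\gamma)\le\rho$. ∎

*Proof of Theorem 1(i).* Suppose that no such $I$ and $c$ exist. Since $\Pi_I$ is nondecreasing, for every $I$ we then have
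$$\liminf_{\epsilon\downarrow0}\Pi_I(\epsilon)/\epsilon=0,\qquad\lim_{\epsilon\downarrow0}\Pi_I(\epsilon)=0 .$$
Let $\gamma\ne\gamma'$ have the same marginals, let $S(\gamma)<\rho<\infty$, and take $I=[\rho,\rho+1]$. Applying Lemma 3 along the sequence in Lemma 4 gives
$$S(\gamma_K)\le\rho+\Pi_I(3\delta^{1/2})+C_\delta\,\Pi_I(\epsilon)/\epsilon,$$
provided that the last two terms sum to at most one. Choose $\delta$ small, and then choose $\epsilon$ along a sequence attaining the lower limit. In this way both terms tend to zero and $\gamma_K\to\gamma'$ weakly. Lower semicontinuity gives $S(\gamma')\le\rho$. Hence $S(\gamma')\le S(\gamma)$, and equality follows by symmetry. By Lemma 5, $S$ is of scoring type.

*Proof of Theorem 1(ii).* Suppose that the condition holds, and take an extended law feasible in (3) with $\hat e=e$. Let $q'=e(X)$ have law $\mu'$. Then $\mu'\preceq\mu$ and $E(q^2)-E(q'^2)\le\epsilon^2$. Regard $(V,U)$ as the unmeasured confounder. This gives a full-data law with the same $P$ and the same $E(Y)$, whose confounding measure is
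$$s(\mu',\nu)\le s(\mu,\nu)+C\epsilon^2\le\rho+C\epsilon^2 .$$
Thus $\psi_\epsilon(P;\rho)\le\psi(P;\rho+C\epsilon^2)$.

Conversely, suppose that $\Pi_I(\epsilon)\le C\epsilon^2$ for all $I$ and $\epsilon$. By part (i), $S$ is of scoring type. If $\mu'\preceq\mu\preceq\nu$, Strassen's theorem gives a martingale $(q',q,p)$ with these marginals, which is a pooling. We may assume $s(\mu,\nu)<\infty$. Apply Lemma 3, letting $\rho$ decrease to $s(\mu,\nu)$ and $\epsilon$ decrease to $\|q-q'\|$. This yields
$$s(\mu',\nu)\le s(\mu,\nu)+C\Big(\int q^2\,d\mu-\int q^2\,d\mu'\Big).$$

*Proof of Theorem 1(iii).* Suppose that the conclusion fails, so that $\liminf_{\epsilon\downarrow0}\Pi_I(\epsilon)/\epsilon^2=0$ for every $I$. Let $(q,p)\sim\gamma$ with $b\le p\le1-b$, let $T$ be an independent uniform, and put $K=\lfloor\epsilon^{-2}\rfloor+1$. Set $q_k=p$ if $T>k/K$, and $q_k=q$ otherwise.

The $q_k$ are the conditional means of $p$ given the decreasing $\sigma$-fields generated by $\{T,q,p\,1(T>k/K)\}$. The laws of $(q_k,p)$ are therefore successive poolings, each of size at most $K^{-1/2}<\epsilon$. The first has $S=0$ and the last is $\gamma$. For any $\rho>0$ and $I=[\rho,\rho+1]$, Lemma 3 gives $S(\gamma)\le\rho+K\Pi_I(\epsilon)$ whenever the last term is at most one. That term can be made arbitrarily small. Hence $S(\gamma)=0$ for every such $\gamma$, contrary to the hypothesis. ∎

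## C. Proof of Corollary 1

Every $S_\phi$ depends only on the marginals, so Lemma 5 gives one direction. Conversely, let $E\{d(p,q)\}$ depend only on the marginals, and put $\phi=d(\cdot,1/2)$. Fix $q_1\ne1/2$ and a signed measure $D$ on three points of $(0,1)$, with zero mass and zero first moment. Choose $\gamma$ with $q\in\{q_1,1/2\}$ whose two conditional laws have finite support in $(0,1)$ and charge these three points.

Adding a small multiple of $D$ at $q_1$ and subtracting it at $1/2$ gives another law in $\mathcal G$ with the same marginals. Hence $\int\{d(p,q_1)-\phi(p)\}\,D(dp)=0$. As $D$ is arbitrary, $d(\cdot,q_1)-\phi$ is affine on $(0,1)$. Since $d(q,q)=0$, for some function $k$,
$$d(p,q)=\phi(p)-\phi(q)+k(q)(p-q).$$
This extends to $p\in\{0,1\}$ by convexity and lower semicontinuity. Taking expectations, first given $q$, shows that $E\{d(p,q)\}=S_\phi$.

For $S_{\rm avg}$ we have $d(p,q)=q/p+p/q-2$, and $d(\cdot,q_1)-d(\cdot,1/2)$ is not affine.

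For $S_{\rm wst}$, take two strata with $q_1<q_2$. Let $p$ take the values $l_i<u_i$ in stratum $i$, where their logits are $\operatorname{logit}q_i\mp r$. If $q_2-q_1$ is small, then $l_1<l_2<u_1<u_2$. Exchange a small mass at $u_1$ in the first stratum for an equal mass on $\{l_2,u_2\}$, with mean $u_1$, from the second. The marginals and the stratum means are unchanged, but $S_{\rm wst}$ rises above $r$. The same construction on the probability scale applies to $\operatorname{ess\,sup}|p-q|$. ∎

## D. Proof of Proposition 2

### D.1. The worst-case model

Let $\Gamma=\exp(\rho)$. Let $f$ be the density of $Y$ given $X$ and $Z=1$, and let $Q$ be its $\Gamma/(1+\Gamma)$-quantile. Put $k(y)=\Gamma$ for $y>Q$ and $k(y)=1/\Gamma$ otherwise, so that $\int kf=1$. By Dorn & Guo (2023),
$$\psi(P;\rho)=E(ZY)+E\Big[\{1-e(X)\}\int ykf\Big].$$

Split $(Q,1]$ at its conditional median. Let $a(y)$ equal $1$ on the lower part, $-1$ on the upper part, and $0$ on $[0,Q]$. Then $\int af=\int akf=0$, while $A(X)=-\int yakf>0$.

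Choose a set $B$ of positive probability on which $e(X)$ is bounded away from $b$ and $1-b$. Let $V=\pm1$ be a fair sign independent of $X$. For $X\in B$, treat with probability $q=e+V\epsilon$. Give $Y$ the density $(1+Vba/q)f$ among the treated and $k(1+Vba/q)f$ among the controls. For $X\notin B$, use $q=e$ and the densities $f$ and $kf$. Take $U=Y$.

For small $\epsilon$, these are densities and $b\le q\le1-b$. The ratio of the control density to the treated density is $k$, so $S_{\rm wst}\le\rho$. Averaging $q(1+Vba/q)f$ over $V$ gives $ef$, so the observed law is $P$. Finally,
$$E(Y)-\psi(P;\rho)=-E\Big\{1_B\,bA\,\frac{V(1-q)}q\Big\}=E\Big(1_B\,\frac{bA\epsilon}{e^2-\epsilon^2}\Big)\ge b\,\epsilon\,E(1_BA).$$

### D.2. The average-case model

Work under $F_\lambda$. The right side of (4) is $\lambda$-Lipschitz in $Y$ and has conditional mean one among the treated, so $p\ge b/(1+\lambda)$. By Assumption 2, the conditional law of $p$ given $X$ has infinite support.

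Let $r$ be the residual from the least squares regression of $1/p$ on $(1,p)$, conditionally on $X$. Then $E(r^2\mid X)>0$. Choose a set $B$ of positive probability on which $\operatorname{var}(p\mid X)$ and the distance of $e$ from $\{b,1-b\}$ are bounded away from zero. On $B$, the residual $r$ is bounded. Define
$$a=1_B\Big\{-\delta r+\epsilon\,\frac{p-e}{\operatorname{var}(p\mid X)}\Big\},$$
where $\delta>0$ is fixed so that $|a|\le1$ for all small $\epsilon$.

Given all the other variables, let $V=\pm1$ with probabilities $(1\pm a)/2$. This leaves $p$, $P$ and $E(Y)$ unchanged. Since $E(a\mid X)=0$ and $E(ap\mid X)=\epsilon1_B$, the new propensity score is $q=e+V\epsilon1_B$. Therefore
$$E(q/p)-1=\rho_\lambda+\epsilon E(a/p)=\rho_\lambda-\delta\epsilon E(1_Br^2)+O(\epsilon^2)\le\rho_\lambda-c_1\epsilon$$
for some $c_1>0$ and all small $\epsilon$.

Mix this extended law with $F_{2\lambda}$, giving the latter weight $t=c_1\epsilon/\rho_{2\lambda}$ and marking it by $V=0$. The mixture is feasible for $\psi_\epsilon(P;\rho_\lambda)$. Its mean outcome exceeds $\psi(P;\rho_\lambda)$ by $t(\theta_{2\lambda}-\theta_\lambda)$, where $\theta_\lambda$ is $E(Y)$ under $F_\lambda$.

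It remains to show that $\theta_{2\lambda}>\theta_\lambda$. The objective defining $F_\lambda$ is strictly concave in the ratio $e/p$, and (4) gives different ratios for $\lambda$ and $2\lambda$. Hence
$$\lambda\theta_\lambda-\rho_\lambda/2>\lambda\theta_{2\lambda}-\rho_{2\lambda}/2,\qquad2\lambda\theta_{2\lambda}-\rho_{2\lambda}/2>2\lambda\theta_\lambda-\rho_\lambda/2 .$$
Adding these inequalities completes the proof. ∎

## E. Proofs of Proposition 3 and Theorem 2

### E.1. Validity

Take any full-data law with observed law $P$ and $S_\phi\le\rho$. Then $E\{pG(X,Y)\}=E\{ZG(X,Y)\}$. Since $E(p\mid X)=e(X)$,
$$E\{d_\phi(p,\hat e)\}=S_\phi+E\{d_\phi(e,\hat e)\}.$$
Taking expectations in (5) proves Proposition 3.

For $\phi(p)=1/p$, we have $d_\phi(p,\hat e)=p(1/p-1/\hat e)^2$. Choosing $w=1/p$ in the definition of $H$ verifies (5) for $p>0$, with $G(x,y)=H\{y-\xi(x),1/\hat e(x),\lambda\}$. At $p=0$ the right side of (5) is infinite. Also $E\{d_\phi(e,\hat e)\}\le\|e-\hat e\|^2/b^3$. Hence, for every $\rho$,
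$$\psi(P;\rho)\le P\hat g+\hat\lambda\rho+\hat\lambda\|e-\hat e\|^2/b^3. \tag{7}$$

For $v\ge1$ we have $vr\le H(r,v,\lambda)\le vr+r^2/(4\lambda)$. So $\hat g$ lies between $-1/b$ and $1/b+1/(4\hat\lambda)$. Hoeffding's inequality, given the training data, proves part (i).

In part (ii), the last term of (7) is $o_P(n^{-1/2})$. The function $\hat g$ is uniformly bounded and its variance is bounded away from zero. The conditional Berry–Esseen theorem and the consistency of $\hat\sigma$ give the claim.

### E.2. Sharpness

Fix $\lambda$ and $X$, and let
$$m(\xi)=E\big[Z\max\{1,\,1/e+(Y-\xi)/(2\lambda)\}\mid X\big].$$
This function is continuous and nonincreasing, with $m(0)\ge1\ge m(1)$. Writing $w$ for the maximum, its slope is $-\mathrm{pr}(Z=1,w>1\mid X)/(2\lambda)$. Wherever $m(\xi)\ge1-b/2$, we have $E\{Z(w-1)\mid X\}\ge b/2$. Since $w$ is bounded, the slope is bounded away from zero there, uniformly in $X$ and in $\lambda$ on compact subsets of $(0,\infty)$. Hence $\xi_\lambda(X)\in[0,1]$ exists, is unique and is continuous in $\lambda$. It follows that $R$ is continuous.

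Because $w_\lambda\ge1$ and $E(Zw_\lambda\mid X)=1$, the choice $p=1/w_\lambda$ defines a full-data law with observed law $P$. It has $E(Y)=E(Zw_\lambda Y)$ and $S_{\rm inv}=R(\lambda)$. Direct substitution gives $Pg_\lambda=E(Y)-\lambda R(\lambda)$. Writing $\Lambda(\lambda)=Pg_\lambda$ and using (7), we obtain
$$\psi(P;\rho)\le\Lambda(\lambda)+\lambda\rho,\quad\text{with equality if }\rho=R(\lambda). \tag{8}$$

Among weights $w\ge1$ with $E(Zw\mid X)=1$, the weight $w_\lambda$ uniquely maximizes $E(ZwY)-\lambda E\{Z(w-1/e)^2\}$. Under Assumption 2, different values of $\lambda$ give different weights. Adding the two strict optimality inequalities for two such values shows that $R$ is strictly decreasing.

### E.3. Asymptotic linearity and efficiency

The function $H$ has a Lipschitz gradient on compact sets with $\lambda>0$. If $w$ is the maximizer in its definition, then
$$\partial_rH=w,\qquad\partial_vH=2\lambda(w-v),\qquad\partial_\lambda H=-(w-v)^2 .$$
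Expand $Pg(\cdot\,;\xi',e',\lambda')$ around $(\xi_\lambda,e,\lambda)$. The linear term in $\xi'$ vanishes because $E(1-Zw_\lambda\mid X)=0$. The linear term in $1/e'$ vanishes because $E\{Z(w_\lambda-1/e)\mid X\}=0$. Thus, uniformly for $\lambda$ and $\lambda'$ in compact subsets of $(0,\infty)$,
$$Pg(\cdot\,;\xi',e',\lambda')=\Lambda(\lambda)-(\lambda'-\lambda)R(\lambda)+O\big(\|\xi'-\xi_\lambda\|^2+\|e'-e\|^2+|\lambda'-\lambda|^2\big). \tag{9}$$
At $\lambda=\lambda_*$, equations (8) and (9) give $P\hat g+\hat\lambda\rho=\psi(P;\rho)+o_P(n^{-1/2})$. Since $\|\hat g-g_{\lambda_*}\|=o_P(1)$, Chebyshev's inequality given the training data shows that $(P_n-P)(\hat g-g_{\lambda_*})=o_P(n^{-1/2})$. This proves the expansion in part (iii).

To identify the efficient influence function, let $dP_t=(1+t\zeta)\,dP$, where $\zeta$ is bounded with mean zero. Use the subscript $t$ for quantities under $P_t$, replacing $b$ by $b/2$ if needed. Both $e_t-e$ and $m_t-m$ are uniformly $O(t)$. The slope bound in Section E.2 then gives $\xi_{t,\lambda}-\xi_\lambda=O(t)$, uniformly in $X$ and in $\lambda$ near $\lambda_*$. Applying (9) under $P_t$ yields
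$$\Lambda_t(\lambda)=P_tg_\lambda+O(t^2)=\Lambda(\lambda)+tP(g_\lambda\zeta)+O(t^2).$$

Each $R_t$ is continuous, $R_t\to R$ pointwise, and $R$ is strictly decreasing. So for small $t$ there are $\lambda_t\to\lambda_*$ with $R_t(\lambda_t)=\rho$. Using (8) under both $P$ and $P_t$,
$$tP(g_{\lambda_t}\zeta)+O(t^2)\le\psi(P_t;\rho)-\psi(P;\rho)\le tP(g_{\lambda_*}\zeta)+O(t^2).$$
The derivative of $\psi(P_t;\rho)$ at $t=0$ is therefore $P(g_{\lambda_*}\zeta)$. Bounded scores are dense in the nonparametric tangent space, so $g_{\lambda_*}-Pg_{\lambda_*}$ is the efficient influence function. ∎
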